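\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Monotone and Boolean Convolutions without Models]{Monotone and Boolean Convolutions of Unbounded Operators: a Proof without Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Franz's theorems on the essential self-adjointness and the distribution of sums and products of unbounded monotonically or boolean independent operators. All five cases reduce to inverting an operator $\one-AB$, where $A$ and $B$ are bounded functions of the two given operators. Independence makes this inversion a one-line computation. No Hilbert space model is needed.
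\end{abstract}

\maketitle

\section{Introduction}

A convolution in quantum probability can be described in two ways. One can prescribe a transform of the convolution product, or one can take the distribution of a sum or a product of independent operators. For monotone and boolean independence and bounded operators, the agreement of the two descriptions goes back to Muraki \cite{muraki00}, Speicher and Woroudi \cite{sw97}, and Bercovici \cite{bercovici05}. When the operators are unbounded, moments are no longer available, and it has to be shown that the sum or the product has a distribution at all.

This problem was solved by Franz \cite{franz09}. Assuming only that the state vector is cyclic, he proved essential self-adjointness and determined the distribution in five cases: $X+Y$, $\sqrt{X}Y\sqrt{X}$ and $\sqrt{Y}X\sqrt{Y}$ for monotone independence, and $X+Y$ and $\sqrt{X}Y\sqrt{X}$ for boolean independence. The purpose of this paper is to give a simpler proof of these five results, under the same hypotheses.

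The proof in \cite{franz09} first shows that each independent pair is unitarily equivalent to a model, on $L^2(\mu\otimes\nu)$ in the monotone case and on a direct sum of three spaces in the boolean case. Then a separate formula for the resolvent is written down in each of the five cases and checked by substitution. For the three products this check is long, and it is partly or wholly omitted there.

Other derivations are known for bounded operators, e.g.\ by power series \cite[Theorem 6.1.7]{schleissinger20} or by Schur complements \cite{ahl22}; see also the exposition \cite{hasebe}. In \cite{fhs20} the additive monotone formula is obtained for unbounded operators whose sum is assumed to be essentially self-adjoint. For the full statements, recent work such as \cite{pan26} still refers to \cite{franz09}, and we know of no other proof.

Our argument starts from the scalar identities
\begin{align}
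1-\frac{x}{z-x}\cdot\frac{y}{z-y}&=\frac{z\,(z-x-y)}{(z-x)(z-y)},\label{eq-scalar-add}\\
1-z\cdot\frac{x-1}{z-x}\cdot\frac{y-1}{z-y}&=\frac{(z-1)(z-xy)}{(z-x)(z-y)}.\label{eq-scalar-mult}
\end{align}
For non-real $z$, the fractions on the left are bounded functions on the real line that vanish at $0$, respectively at $1$. The definition of independence applies directly to such functions. In Propositions \ref{prop-sum} and \ref{prop-product} we prove operator versions of these identities, which reduce self-adjointness to finding a right inverse of a bounded operator $\one-AB$. These two propositions contain all the work with domains, and they do not involve independence. Lemmas \ref{lem-mon} and \ref{lem-bool} supply the right inverse in the monotone and in the boolean case. Each of the five theorems then follows by taking the expectation of at most three alternating words. From operator theory we use only the spectral theorem and the range criterion for self-adjointness.

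The ingredients have a history. Factoring a resolvent through $\one-AB$ is a device from free probability, see Haagerup \cite{haagerup97}, Lehner \cite{lehner01}, and \cite[Section 2.5]{tao12}. The formula in Proposition \ref{prop-product} is of the type used for factorized perturbations by Kato \cite{kato66} and by Konno and Kuroda \cite{kk66}. That cyclicity turns moment conditions into operator identities was observed in \cite[Remark 3.2(c)]{franz09}. What we add is that, with the choices \eqref{eq-scalar-add} and \eqref{eq-scalar-mult}, the factorization also controls the domains, so that the models can be dispensed with. We do not reprove the classification of independent normal pairs in \cite{franz09}, which is not needed here, or the earlier results on unitary operators recalled there.

\section{Preliminaries}

\subsection{Quantum probability}

Let $H$ be a Hilbert space, with inner product linear on the right, let $\Omega\in H$ be a unit vector, and put $\Phi(A)=\langle\Omega,A\Omega\rangle$. The \emph{distribution} $\mathcal{L}(X,\Omega)$ of a self-adjoint operator $X$ is the probability measure $\mu$ with $\Phi(h(X))=\int h\dd\mu$ for $h\in C_b(\R)$. Throughout, $X$ and $Y$ are self-adjoint operators on $H$, and
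\[
\mu=\mathcal{L}(X,\Omega),\qquad \nu=\mathcal{L}(Y,\Omega).
\]
For $t\in\R$ we set
\[
\alg(X)=\{h(X);h\in C_b(\R)\},\qquad \alg_t(X)=\{h(X);h\in C_b(\R),h(t)=0\}.
\]
Thus $\alg_t(X)=\alg_0(X-t)$ and $\alg(X)=\alg_t(X)+\C\one$.

A \emph{word} in two $*$-algebras $\mathcal{A}_1,\mathcal{A}_2\subseteq\mathcal{B}(H)$ is a finite, possibly empty, product of elements of these algebras, its \emph{letters}. It is \emph{alternating} if the letters are taken from the two algebras in turn. Every word becomes alternating when neighbouring letters from the same algebra are multiplied together.

We call $\Omega$ \emph{cyclic} if the algebra generated by $\alg(X)$ and $\alg(Y)$ maps $\Omega$ onto a dense subspace. For any $s,t\in\R$, this algebra is spanned by the words in $\alg_t(X)$ and $\alg_s(Y)$. Hence, if $\Omega$ is cyclic and $D\in\mathcal{B}(H)$, then
\begin{equation}\label{eq-cyclic}
\Phi(uDv)=0\ \text{ for all words }u,v\quad\Longrightarrow\quad D=0.
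\end{equation}

Sums and products of unbounded operators are taken on their natural domains. The following form of the range criterion does not presuppose that the domain is dense.

\begin{lemma}\label{lem-sa}
Let $T$ be a linear operator in $H$ such that $\langle\varphi,T\varphi\rangle$ is real for all $\varphi\in\Dom T$. If $z-T$ maps $\Dom T$ onto $H$ for $z=\pm i$, then $T$ is self-adjoint.
\end{lemma}
\begin{proof}
Let $\xi\perp\Dom T$ and write $\xi=(i-T)\varphi$. Then $\|\varphi\|^2=\im\langle\varphi,\xi\rangle=0$, so $\xi=0$. Thus $T$ is densely defined and symmetric, and such an operator is self-adjoint when $T\pm i$ are onto \cite[Theorem VIII.3]{rs80}.
\end{proof}

\subsection{Cauchy transforms}

From now on $z\in\C\setminus\R$. For $\mu$ in the set $\mathcal{M}_1(\R)$ of probability measures on $\R$, let
\[
G_\mu(z)=\int\frac{{\rm d}\mu(x)}{z-x},\qquad F_\mu(z)=\frac{1}{G_\mu(z)},\qquad E_\mu(z)=z-F_\mu(z).
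\]
Each of these functions determines $\mu$. The last one is the self-energy of \cite{sw97}. For $\mu\in\mathcal{M}_1(\R_+)$, where $\R_+=[0,\infty)$, we also use
\[
W_\mu(z)=\int\frac{\sqrt{x}}{z-x}\dd\mu(x),\qquad \psi_\mu(z)=\int\frac{xz}{1-xz}\dd\mu(x),\qquad K_\mu=\frac{\psi_\mu}{1+\psi_\mu},
\]
with $K_\mu(0)=0$. An omitted argument is always $z$. The definitions give
\begin{equation}\label{eq-transforms}
E_\mu G_\mu=zG_\mu-1=\psi_\mu(1/z),\qquad K_\mu(1/z)=E_\mu/z .
\end{equation}
We need two standard inequalities.

\begin{lemma}\label{lem-signs}
Let $\im z>0$.
\begin{enumerate}
\item[(i)] If $\mu\in\mathcal{M}_1(\R)$, then $\im E_\mu\le0$.
\item[(ii)] If $\mu\in\mathcal{M}_1(\R_+)$ and $\mu\ne\delta_0$, then $E_\mu\ne0$ and $\im(z/E_\mu)>0$.
\end{enumerate}
For $\im z<0$ both inequalities are reversed.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $-\im G_\mu=\im z\int|z-x|^{-2}\dd\mu\ge|G_\mu|^2\im z$, i.e.\ $\im F_\mu\ge\im z$. In (ii) we have $\im(zG_\mu)=-\im z\int x|z-x|^{-2}\dd\mu<0$, so $E_\mu/z=1-1/(zG_\mu)$ has negative imaginary part. For $\im z<0$ take complex conjugates.
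\end{proof}

Denote the functions that occur in \eqref{eq-scalar-add} and \eqref{eq-scalar-mult} by
\[
f(x)=\frac{x}{z-x}=\frac{z}{z-x}-1,\qquad g(x)=\frac{x-1}{z-x}=\frac{z-1}{z-x}-1 .
\]
Since $G_\mu=1/(z-E_\mu)$, integrating them amounts to evaluating them at $E_\mu$,
\begin{equation}\label{eq-evaluate}
\int f\dd\mu=f(E_\mu),\qquad\int g\dd\mu=g(E_\mu).
\end{equation}

\subsection{Resolvents of sums and products}

No independence is assumed in this subsection. We write $R_X=(z-X)^{-1}$ and, if $X$ is positive, $S_X=\sqrt{X}R_X$. Both belong to $\alg(X)$.

\begin{proposition}\label{prop-sum}
Suppose that for each $z\in\C\setminus\R$ the operator $\one-f(X)f(Y)$ has a right inverse $Q\in\mathcal{B}(H)$. Then $X+Y$ is self-adjoint and
\[
(z-X-Y)^{-1}=zR_YQR_X .
\]
\end{proposition}
\begin{proof}
From $zR_X=\one+f(X)$ and $zR_Y=\one+f(Y)$ we get
\[
\one-f(X)f(Y)=z\big(R_Y-R_Xf(Y)\big).
\]
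Given $\xi\in H$, the vector $\eta=zQR_X\xi$ therefore satisfies
\[
R_Y\eta=R_X\big(\xi+f(Y)\eta\big).
\]
Call this vector $\varphi$. The left side shows that $\varphi\in\Dom Y$ and $Y\varphi=f(Y)\eta$. The right side then shows that $\varphi\in\Dom X$ and $(z-X)\varphi=\xi+Y\varphi$. So $(z-X-Y)\varphi=\xi$, and Lemma \ref{lem-sa} applies.
\end{proof}

\begin{proposition}\label{prop-product}
Let $X$ and $Y$ be positive. Suppose that for each $z\in\C\setminus\R$ the operator $\one-zg(X)g(Y)$ has a right inverse $Q\in\mathcal{B}(H)$. Then $\sqrt{X}Y\sqrt{X}$ is self-adjoint and positive, and
\[
\big(z-\sqrt{X}Y\sqrt{X}\big)^{-1}=R_X+(z-1)S_X\,g(Y)\,Q\,S_X .
\]
\end{proposition}
\begin{proof}
From $(z-1)XR_X=\one+zg(X)$ and $(z-1)R_Y=\one+g(Y)$ we get
\[
\one-zg(X)g(Y)=(z-1)\big(R_Y-XR_Xg(Y)\big).
\]
Given $\xi\in H$, put $\eta=(z-1)QS_X\xi$ and $\rho=g(Y)\eta=(Y-1)R_Y\eta$. Then
\[
R_Y\eta=S_X\xi+XR_X\rho .
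\]
The operators $R_X$ and $S_X$ map $H$ into $\Dom\sqrt{X}$, and $\sqrt{X}S_X=XR_X=zR_X-\one$. So we can apply the three factors to $\varphi=R_X\xi+S_X\rho$ one after the other,
\begin{align*}
\sqrt{X}\varphi&=S_X\xi+XR_X\rho=R_Y\eta\in\Dom Y,\\
Y\sqrt{X}\varphi&=R_Y\eta+\rho=S_X\xi+zR_X\rho\in\Dom\sqrt{X},\\
\sqrt{X}Y\sqrt{X}\varphi&=XR_X\xi+zS_X\rho=z\varphi-\xi .
\end{align*}
Thus $(z-\sqrt{X}Y\sqrt{X})\varphi=\xi$. Since $\langle\chi,\sqrt{X}Y\sqrt{X}\chi\rangle=\langle\sqrt{X}\chi,Y\sqrt{X}\chi\rangle\ge0$ for all $\chi$ in the domain, Lemma \ref{lem-sa} applies.
\end{proof}

\section{Monotone Convolutions}

\begin{definition}[\cite{muraki00,franz09}]
The operators $X$ and $Y$, in this order, are \emph{monotonically independent} if every alternating word $Z_1\cdots Z_n$ in $\alg_0(X)$ and $\alg_0(Y)$ satisfies
\begin{equation}\label{eq-def-mon}
\Phi(Z_1\cdots Z_n)=\Phi\Big(\prod_{j\in J}Z_j\Big)\prod_{j\notin J}\Phi(Z_j),
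\end{equation}
where $J$ is the set of positions of the letters taken from $\alg_0(X)$.
\end{definition}

Suppose that $X-t$ and $Y$ are monotonically independent. We will take $t=0$ for sums and $t=1$ for products. Then
\begin{equation}\label{eq-mon-rule}
\Phi\big(h_0(X)B_1h_1(X)\cdots B_nh_n(X)\big)=\Phi(B_1)\cdots\Phi(B_n)\int h_0\cdots h_n\dd\mu
\end{equation}
for all $B_j\in\alg(Y)$ and $h_j\in C_b(\R)$, provided that the inner functions $h_1,\dots,h_{n-1}$ vanish at $t$. Indeed, by multilinearity we may assume that each of $h_0(X)$, $h_n(X)$, $B_1,\dots,B_n$ either equals $\one$ or lies in $\alg_t(X)$, respectively $\alg_0(Y)$. After deleting the factors $\one$ and multiplying neighbouring functions of $X$, we are left with \eqref{eq-def-mon}.

\begin{lemma}\label{lem-mon}
Let $X-t$ and $Y$ be monotonically independent and let $\Omega$ be cyclic. Let $A=a(X)$ with $a\in C_b(\R)$, $a(t)=0$, let $B\in\alg(Y)$, and put $\beta=\Phi(B)$. Assume that $1-\beta a$ has no real zero and that $c=a/(1-\beta a)$ is bounded. Then $C=c(X)$ satisfies $C=A+ABC$, and
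\[
(\one-AB)(\one+CB)=\one=(\one-BA)(\one+BC).
\]
\end{lemma}
\begin{proof}
Both $A$ and $C$ lie in $\alg_t(X)$, so \eqref{eq-mon-rule} gives $\Phi(uABCv)=\beta\,\Phi(uACv)$ for all words $u,v$ in $\alg_t(X)$ and $\alg_0(Y)$. By \eqref{eq-cyclic}, $ABC=\beta AC=C-A$. The two products are equal to $\one+(C-A-ABC)B$ and $\one+B(C-A-ABC)$.
\end{proof}

When expectations are computed with \eqref{eq-mon-rule}, the factor $\one+CB$ will contribute the function $1+\beta c=1/(1-\beta a)$.

\subsection{Additive monotone convolution on $\mathcal{M}_1(\R)$}

\begin{definition}[\cite{muraki00}]
For $\mu,\nu\in\mathcal{M}_1(\R)$, the probability measure $\mu\triangleright\nu$ is defined by $F_{\mu\triangleright\nu}=F_\mu\circ F_\nu$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 3.10]{franz09}}]\label{thm-mon-add}
Let $X$ and $Y$ be monotonically independent self-adjoint operators and let $\Omega$ be cyclic. Then $X+Y$ is self-adjoint on $\Dom X\cap\Dom Y$, and $\mathcal{L}(X+Y,\Omega)=\mu\triangleright\nu$.
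\end{theorem}
\begin{proof}
Take $t=0$, $A=f(X)$ and $B=f(Y)$. Then $\beta=f(E_\nu)$ by \eqref{eq-evaluate}, and \eqref{eq-scalar-add} with $y=E_\nu$ gives
\[
1-\beta f(x)=\frac{zG_\nu\cdot(F_\nu-x)}{z-x},\qquad c(x)=\frac{x}{zG_\nu\cdot(F_\nu-x)} .
\]
As $F_\nu$ is not real, Lemma \ref{lem-mon} applies. By Proposition \ref{prop-sum}, $X+Y$ is self-adjoint with resolvent $zR_Y(\one+CB)R_X$. By \eqref{eq-mon-rule}, the expectation of this resolvent is
\[
\int\frac{zG_\nu\dd\mu(x)}{(1-\beta f(x))(z-x)}=\int\frac{{\rm d}\mu(x)}{F_\nu-x}=G_\mu\big(F_\nu(z)\big).\qedhere
\]
\end{proof}

The theorems in \cite{franz09} assert essential self-adjointness. That no closure is needed, apart from one degenerate case below, is implicit in the resolvent formulas given there.

\subsection{Multiplicative monotone convolution on $\mathcal{M}_1(\R_+)$}

\begin{definition}[\cite{bercovici05}]
For $\mu,\nu\in\mathcal{M}_1(\R_+)$, the probability measure $\mu\circlearrowright\nu$ is defined by $K_{\mu\circlearrowright\nu}=K_\mu\circ K_\nu$.
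\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 3.15]{franz09}}]\label{thm-mon-mult}
Let $X$ and $Y$ be positive self-adjoint operators, let $X-\one$ and $Y$ be monotonically independent, and let $\Omega$ be cyclic. Then $\sqrt{X}Y\sqrt{X}$ is positive and essentially self-adjoint, and its closure has distribution $\mu\circlearrowright\nu$. If $\nu\ne\delta_0$, then $\sqrt{X}Y\sqrt{X}$ is self-adjoint.
\end{theorem}
\begin{proof}
If $\nu=\delta_0$, then by \eqref{eq-def-mon} every word with a letter from $\alg_0(Y)$ has expectation zero. By \eqref{eq-cyclic}, $\alg_0(Y)=\{0\}$, i.e.\ $Y=0$. So $\sqrt{X}Y\sqrt{X}$ is the zero operator on the dense subspace $\Dom\sqrt{X}$, and its closure has distribution $\delta_0=\mu\circlearrowright\delta_0$.

Let $\nu\ne\delta_0$. Take $t=1$, $A=g(X)$ and $B=zg(Y)$. Then $\beta=zg(E_\nu)$, and \eqref{eq-scalar-mult} with $y=E_\nu$ gives
\begin{equation}\label{eq-c}
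1-\beta g(x)=\frac{(z-1)(z-xE_\nu)}{(z-x)F_\nu},\qquad c(x)=\frac{(x-1)F_\nu}{(z-1)(z-xE_\nu)} .
\end{equation}
By Lemma \ref{lem-signs}(ii), $E_\nu\ne0$ and $z/E_\nu$ is not real, so Lemma \ref{lem-mon} applies. By Proposition \ref{prop-product}, $\sqrt{X}Y\sqrt{X}$ is self-adjoint and positive, with resolvent $R_X+(z-1)S_Xg(Y)(\one+CB)S_X$. Let $\lambda$ be its distribution. By \eqref{eq-mon-rule},
\begin{align*}
G_\lambda(z)&=\int\left(\frac{1}{z-x}+\frac{x}{(z-x)^2}\cdot\frac{(z-1)g(E_\nu)}{1-\beta g(x)}\right){\rm d}\mu(x)\\
&=\int\frac{1}{z-x}\left(1+\frac{x(E_\nu-1)}{z-xE_\nu}\right){\rm d}\mu(x)=\int\frac{{\rm d}\mu(x)}{z-xE_\nu}.
\end{align*}
In view of \eqref{eq-transforms}, this says $\psi_\lambda(1/z)=\psi_\mu\big(K_\nu(1/z)\big)$. Hence $K_\lambda=K_\mu\circ K_\nu$.
\end{proof}

\subsection{The product in the opposite order}

\begin{theorem}[cf.\ {\cite[Theorem 3.17]{franz09}}]\label{thm-mon-other}
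Under the hypotheses of Theorem \ref{thm-mon-mult}, $\sqrt{Y}X\sqrt{Y}$ is self-adjoint and positive. Its distribution $\lambda$ is $\delta_0$ if $\nu=\delta_0$, and otherwise
\[
G_\lambda(z)=G_\nu-\frac{W_\nu^2}{zG_\nu-1}+\frac{W_\nu^2}{(zG_\nu-1)^2}\,G_\mu\left(\frac{zG_\nu}{zG_\nu-1}\right).
\]
\end{theorem}
\begin{proof}
If $\nu=\delta_0$, then $Y=0$ as before. Otherwise keep $A$, $B$ and $C$ from the preceding proof, and apply Proposition \ref{prop-product} with $X$ and $Y$ interchanged. By Lemma \ref{lem-mon} we can take $Q=\one+BC$, and then $g(X)Q=A+ABC=C$. So $\sqrt{Y}X\sqrt{Y}$ is self-adjoint and positive, with resolvent $R_Y+(z-1)S_YCS_Y$. By \eqref{eq-mon-rule},
\[
G_\lambda(z)=G_\nu+W_\nu^2\int(z-1)c(x)\dd\mu(x).
\]
Put $k=zG_\nu-1=E_\nu/F_\nu$, so that $z/E_\nu=zG_\nu/k$. The claim follows from the partial fraction decomposition of \eqref{eq-c},
\[
(z-1)c(x)=-\frac{1}{k}+\frac{1}{k^2}\cdot\frac{1}{z/E_\nu-x}.\qedhere
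\]
\end{proof}

\section{Boolean Convolutions}

\begin{definition}[\cite{sw97,franz09}]
The operators $X$ and $Y$ are \emph{boolean independent} if every alternating word $Z_1\cdots Z_n$ in $\alg_0(X)$ and $\alg_0(Y)$ satisfies
\begin{equation}\label{eq-bool-rule}
\Phi(Z_1\cdots Z_n)=\Phi(Z_1)\cdots\Phi(Z_n).
\end{equation}
\end{definition}

By linearity, \eqref{eq-bool-rule} remains true if multiples of $\one$ are added to the first and the last letter. These two letters may therefore be taken from $\alg(X)$ or $\alg(Y)$.

\begin{lemma}\label{lem-bool}
Let $X-t$ and $Y-t$ be boolean independent and let $\Omega$ be cyclic. Let $A\in\alg_t(X)$, $B\in\alg_t(Y)$, and assume that $\gamma=\Phi(A)\Phi(B)\ne1$. Then
\[
Q=\one+\frac{AB}{1-\gamma}
\]
is a right inverse of $\one-AB$.
\end{lemma}
\begin{proof}
Let $u,v$ be words in $\alg_t(X)$ and $\alg_t(Y)$. The alternating forms of $(uA)BA(Bv)$ and $(uA)(Bv)$ differ only by the two middle letters, so $\Phi(uABABv)=\gamma\,\Phi(uABv)$. By \eqref{eq-cyclic}, $(AB)^2=\gamma AB$. Hence $(\one-AB)AB=(1-\gamma)AB$ and $(\one-AB)Q=\one$.
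\end{proof}

When expectations are computed with \eqref{eq-bool-rule}, the factor $Q$ will contribute the number $1+\gamma/(1-\gamma)=1/(1-\gamma)$.

\subsection{Additive boolean convolution on $\mathcal{M}_1(\R)$}

\begin{definition}[\cite{sw97}]
For $\mu,\nu\in\mathcal{M}_1(\R)$, the probability measure $\mu\uplus\nu$ is defined by $F_{\mu\uplus\nu}=F_\mu+F_\nu-z$, i.e.\ by $E_{\mu\uplus\nu}=E_\mu+E_\nu$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 4.9]{franz09}}]\label{thm-bool-add}
Let $X$ and $Y$ be boolean independent self-adjoint operators and let $\Omega$ be cyclic. Then $X+Y$ is self-adjoint on $\Dom X\cap\Dom Y$, and $\mathcal{L}(X+Y,\Omega)=\mu\uplus\nu$.
\end{theorem}
\begin{proof}
Take $t=0$, $A=f(X)$ and $B=f(Y)$. By \eqref{eq-evaluate} and \eqref{eq-scalar-add},
\[
1-\gamma=1-f(E_\mu)f(E_\nu)=z(z-E_\mu-E_\nu)G_\mu G_\nu,
\]
which is not zero by Lemma \ref{lem-signs}(i). By Lemma \ref{lem-bool} and Proposition \ref{prop-sum}, $X+Y$ is self-adjoint with resolvent $zR_YQR_X$. By \eqref{eq-bool-rule}, the expectation of this resolvent is
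\[
\frac{zG_\mu G_\nu}{1-\gamma}=\frac{1}{z-E_\mu-E_\nu}.\qedhere
\]
\end{proof}

\subsection{Multiplicative boolean convolution on $\mathcal{M}_1(\R_+)$}

The formula in the next theorem is the one by which Franz defines his multiplicative boolean convolution. Since boolean independence is symmetric, the theorem covers $\sqrt{Y}X\sqrt{Y}$ as well.

\begin{theorem}[cf.\ {\cite[Theorem 4.13]{franz09}}]\label{thm-bool-mult}
Let $X$ and $Y$ be positive self-adjoint operators, let $X-\one$ and $Y-\one$ be boolean independent, and let $\Omega$ be cyclic. Then $\sqrt{X}Y\sqrt{X}$ is self-adjoint and positive, and its distribution $\lambda$ satisfies
\[
G_\lambda(z)=G_\mu+\frac{\big((z-1)G_\nu-1\big)W_\mu^2}{zG_\mu G_\nu-(zG_\mu-1)(zG_\nu-1)} .
\]
\end{theorem}
\begin{proof}
Take $t=1$, $A=g(X)$ and $B=zg(Y)$. By \eqref{eq-evaluate} and \eqref{eq-scalar-mult},
\[
1-\gamma=1-zg(E_\mu)g(E_\nu)=(z-1)(z-E_\mu E_\nu)G_\mu G_\nu .
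\]
This is not zero: either $\nu=\delta_0$ and $E_\nu=0$, or the two parts of Lemma \ref{lem-signs} show that $E_\mu\ne z/E_\nu$. By Lemma \ref{lem-bool} and Proposition \ref{prop-product}, $\sqrt{X}Y\sqrt{X}$ is self-adjoint and positive, with resolvent $R_X+(z-1)S_Xg(Y)QS_X$. By \eqref{eq-bool-rule},
\[
G_\lambda(z)=G_\mu+\frac{(z-1)g(E_\nu)W_\mu^2}{1-\gamma}=G_\mu+\frac{g(E_\nu)W_\mu^2}{(z-E_\mu E_\nu)G_\mu G_\nu}.
\]
It remains to insert $g(E_\nu)=(z-1)G_\nu-1$ and the first identity in \eqref{eq-transforms}.
\end{proof}

\section{Some Remarks on the Hypotheses}

The proofs are complete at this point. We add two remarks on the use of the theorems as definitions of convolutions.

\begin{remark}\label{rem-noncyclic}
If $\Omega$ is not cyclic, let $H_0$ be the closed subspace generated from it by $\alg(X)$ and $\alg(Y)$. This subspace reduces $X$ and $Y$, and the theorems apply to their restrictions. Let $T$ be the sum or product in question and $T_0$ the corresponding operator formed from the restrictions. Any self-adjoint extension $\widetilde{T}$ of $T$ extends the closure $\overline{T_0}$, so $(z-\widetilde{T})^{-1}\Omega=(z-\overline{T_0})^{-1}\Omega$. Thus every such extension has the distribution found above.
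\end{remark}

\begin{remark}
Independent pairs with arbitrary distributions $\mu$ and $\nu$ are provided by the usual tensor product construction, cf.\ \cite{franz09,ahl22}. On $L^2(\mu)$ and on $L^2(\nu)$, let $M$ be multiplication by the variable and $P$ the projection onto the constants. Put $\Omega=1\otimes1$ and $X=t+(M-t)\otimes P$, taken with its maximal domain. Then $h(X)=h(M)\otimes P$ whenever $h(t)=0$. Since $Ph(M)P=\langle1,h\rangle P$, the operators $X-t$ and $Y$ are monotonically independent for $Y=\one\otimes M$, and $X-t$ and $Y-t$ are boolean independent for $Y=t+P\otimes(M-t)$. If $t=1$ and the measures live on $\R_+$, then $X$ and $Y$ are positive. Restricting to $H_0$ as in Remark \ref{rem-noncyclic} makes $\Omega$ cyclic. So the description by operators and the description by transforms are both available for all $\mu$ and $\nu$, and they agree.
\end{remark}

\end{document}
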